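\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\title{A Short Proof of the Global Stability of Geodesic Solutions of the Faddeev Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Zha and Zhou proved that a class of large geodesic solutions of the evolutionary Faddeev model on $\R^{1+n}$, $n=2,3$, is globally stable. We give a short proof of their theorems which is the same in both dimensions. The Lagrangian extends smoothly to the Einstein cylinder, where stability is a question about a finite time interval. One energy identity then gives global existence, pointwise decay and the uniform bound on the top order energy.\\
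\emph{keywords}: Faddeev model; Geodesic solutions; Conformal compactification.\\
\emph{2020 MSC}: 35L72; 35B35.
\end{abstract}

\section{Introduction and main result}

The Faddeev model \cite{Fad} is a field theory, related to the nonlinear $\sigma$ model and the Skyrme model, in which particles appear as knotted solitons. Its field is a map ${\bf n}:\R^{1+n}\to\mathbb{S}^2$, and $\R^{1+n}$ carries the metric $\eta=\mathrm{diag}(1,-1,\dots,-1)$. Write ${\bf n}=(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)$ and
\[
Q(f,h)=\partial_\mu f\,\partial^\mu h,\qquad Q_{\mu\nu}(f,h)=\partial_\mu f\,\partial_\nu h-\partial_\nu f\,\partial_\mu h .
\]
The Lagrangian density is then $\mathscr L=\frac12Q(\theta,\theta)+\frac12Q(\phi,\phi)+\mathscr L_1$, where
\begin{equation}\label{L1}
\mathscr L_1=-\tfrac12\sin^2\theta\;Q(\phi,\phi)-\tfrac12\cos^2\theta\,\big(Q(\theta,\theta)Q(\phi,\phi)-Q(\theta,\phi)^2\big).
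\end{equation}
With $\Box=\partial_t^2-\Delta$, its Euler--Lagrange equations read
\begin{equation}\label{sys}
\begin{aligned}
\Box\theta&=-\tfrac12\sin2\theta\,Q(\phi,\phi)-\tfrac14\sin2\theta\,Q_{\mu\nu}(\theta,\phi)Q^{\mu\nu}(\theta,\phi)
-\tfrac12\cos^2\theta\,Q_{\mu\nu}\big(\phi,Q^{\mu\nu}(\theta,\phi)\big),\\
\Box\phi&=\sin^2\theta\,\Box\phi+\sin2\theta\,Q(\theta,\phi)+\tfrac12\cos^2\theta\,Q_{\mu\nu}\big(\theta,Q^{\mu\nu}(\theta,\phi)\big).
\end{aligned}
\end{equation}

Lei, Lin and Zhou \cite{LLZ} obtained global solutions of this quasilinear system for small data. Equivariant solutions in two dimensions were studied by Geba, Nakanishi and Zhang \cite{GNZ} for small data, and by Creek \cite{Creek} and Geba and Grillakis \cite{GG} for large data. Luo, Wang and Wei \cite{LWW} recently treated short pulse data in three dimensions.

Every solution of $\Box\Theta=0$ gives a solution $(\Theta,0)$ of \eqref{sys} with values in a great circle, called a geodesic solution. For wave maps, the stability of such solutions goes back to Sideris \cite{Sid}; see Wong \cite{Wong2} for large dispersive solutions in two dimensions. For the Faddeev model it was proved by Liu, Zha and Zhou \cite{LZZ}. Their proof for $n=3$ rests on trilinear estimates derived from the Klainerman--Sobolev and Hardy inequalities. For $n=2$ they give a second proof, a coupled bootstrap which uses null form estimates, Alinhac's ghost weight and H\"ormander's $L^1$--$L^\infty$ estimate.

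The purpose of this paper is to prove both theorems at once, with none of these tools. We use Penrose's compactification, following the conformal method of Christodoulou \cite{Chr1}. This method was applied to wave maps by Choquet-Bruhat \cite{CB} and, in two dimensions, by Choquet-Bruhat and Gu \cite{CBG}. Reducing global stability to finite time stability in this way is also familiar from Friedrich's work in relativity \cite{Fr}. Our energy currents are those of Hughes, Kato and Marsden \cite{HKM} and Christodoulou \cite{Chr2}, which Wong \cite{Wong1} applied to the Skyrme model.

Three observations make the method work here. First, $\mathscr L_1$ extends smoothly across null infinity. This holds also for $n=2$, because $\mathscr L_1$ is even in the fields and so no square root of the conformal factor survives. Second, the light cones of the linearized system lie inside those of $\eta$. Hence the time slices of the cylinder remain spacelike although $\Theta$ is large. Third, $\partial_t$ is a smooth vector field on the cylinder. Hence the identity that proves existence also bounds the energy on the slices $t=\mathrm{const}$, with no loss of derivatives.

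The rest of this section fixes notation and states the theorems. Section 2 collects the tools, and Section 3 contains the proof. Apart from textbook facts about linear wave equations, Sobolev embedding and the Penrose map, the only result we quote is local existence for symmetric hyperbolic systems.

\subsection{Notations}

Throughout, $n\in\{2,3\}$ and $k=(n-1)/2$. We put $r=|x|$, $\langle s\rangle=(1+s^2)^{1/2}$ and $D=(\partial_t,\partial_1,\dots,\partial_n)$. The letter $\Gamma$ stands for any of Klainerman's vector fields
\[
\partial_\mu,\qquad x_i\partial_j-x_j\partial_i,\qquad t\partial_i+x_i\partial_t,\qquad S=t\partial_t+x_i\partial_i,
\]
and $\Gamma^a$ for a product of $|a|$ of them. As in \cite{LZZ}, let
\[
E_m(f(t))=\frac12\sum_{|a|\le m-1}\|D\Gamma^af(t)\|_{L^2(\R^n)}^2,\qquad
\cX_m(f(t))=\sum_{|a|\le m}\big\|\langle t+r\rangle^k\langle t-r\rangle^k\,\Gamma^af(t)\big\|_{L^\infty(\R^n)},
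\]
and $\|f\|_{\dot W^{j,1}}=\sum_{|b|=j}\|\partial_x^bf\|_{L^1(\R^n)}$, the sum being over multi-indices. We work in $t\ge0$; negative times follow by reflection.

\subsection{Main results}

Let $\Theta_0,\Theta_1,u_0,u_1,v_0,v_1$ be smooth and supported in $|x|\le1$, and let $\Theta$ solve $\Box\Theta=0$ with Cauchy data $(\Theta_0,\Theta_1)$. We look for a solution of \eqref{sys} of the form
\begin{equation}\label{data}
(\theta,\phi)=(\Theta+u,v),\qquad (u,\partial_tu,v,\partial_tv)|_{t=0}=(u_0,u_1,v_0,v_1),
\end{equation}
where
\begin{equation}\label{small}
\|u_0\|_{H^7}+\|u_1\|_{H^6}+\|v_0\|_{H^7}+\|v_1\|_{H^6}\le\varepsilon .
\end{equation}
The following are the two theorems of \cite{LZZ}.

\begin{thm}\label{thm3}
Let $n=3$, and suppose that
\[
\lambda_0=\|\Theta_0\|_{\dot W^{3,1}}+\|\Theta_1\|_{\dot W^{2,1}}<4\pi^2,\qquad
\lambda_1=\|\Theta_0\|_{\dot W^{4,1}}+\|\Theta_1\|_{\dot W^{3,1}}<8\pi .
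\]
There are $A,\varepsilon_0>0$, depending only on $\lambda_0$, $\lambda_1$ and $\|\Theta_0\|_{H^8}+\|\Theta_1\|_{H^7}$, with the following property. If \eqref{small} holds with $0<\varepsilon\le\varepsilon_0$, then \eqref{sys}, \eqref{data} has a unique global classical solution, and for all $t\ge0$
\[
E_7^{1/2}(u(t))+E_7^{1/2}(v(t))\le A\varepsilon .
\]
\end{thm}

\begin{thm}\label{thm2}
Let $n=2$, and suppose that
\[
\lambda_0=\|\Theta_0\|_{\dot W^{2,1}}+\|\Theta_1\|_{\dot W^{1,1}}<2\pi,\qquad
\lambda_1=\|\Theta_0\|_{\dot W^{3,1}}+\|\Theta_1\|_{\dot W^{2,1}}<4 .
\]
There are $A_1,A_2,\varepsilon_0>0$, depending only on $\lambda_0$, $\lambda_1$ and $\|\Theta_0\|_{W^{10,1}}+\|\Theta_1\|_{W^{9,1}}$, with the following property. If \eqref{small} holds with $0<\varepsilon\le\varepsilon_0$, then \eqref{sys}, \eqref{data} has a unique global classical solution, and for all $t\ge0$
\[
E_7^{1/2}(u(t))+E_7^{1/2}(v(t))\le A_1\varepsilon,\qquad \cX_4(u(t))+\cX_4(v(t))\le A_2\varepsilon .
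\]
\end{thm}

\begin{rem}
The proof gives slightly more, namely $\cX_5(u(t))+\cX_5(v(t))\le C\varepsilon$ in both dimensions.
\end{rem}

\section{Preliminaries}

\subsection{Bounds for free waves}

The hypotheses on $\Theta$ enter only through the next lemma. As in \cite{LZZ}, it is read off from the solution formulas.

\begin{Lemma}\label{free}
Under the hypotheses of either theorem there are $\kappa<1$ and $\Lambda<\infty$, depending only on the three quantities named there, such that
\begin{equation}\label{kappa}
|\Theta|\le\kappa\pi/2,\qquad|\partial_t\Theta|\le\kappa,\qquad\|\Theta_0\|_{H^8}+\|\Theta_1\|_{H^7}\le\Lambda .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $x$. For $h\in C_c^\infty(\R^n)$ let $m_h(s)$ be the mean of $h(x+s\omega)$ over $|\omega|=1$. For $j=1,2$ we have
\[
|\mathbb S^{n-1}|\int_0^\infty|m_h^{(j)}(s)|\,s^{n-1}ds\le\|h\|_{\dot W^{j,1}},\qquad
\|\Delta h\|_{\dot W^{j,1}}\le j\|h\|_{\dot W^{j+2,1}} .
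\]
Indeed, the coefficients of $(\omega\cdot\partial_x)^j$ have modulus at most $1$, and a multi-index of length $j+2$ has at most $j$ entries $\ge2$. Let $f$ be the free wave with data $f_0,f_1\in C_c^\infty$.

If $n=3$, Kirchhoff's formula and the identity $(sm_h)''=sm_{\Delta h}$ give
\[
f(t,x)=(tm_{f_0})'+tm_{f_1}=\int_t^\infty\Big(\frac{s^2-t^2}2\,m_{\Delta f_0}'(s)+t(s-t)\,m_{f_1}''(s)\Big)ds .
\]
Since $t(s-t)\le s^2/4$, we get $|f|\le\frac1{8\pi}\|f_0\|_{\dot W^{3,1}}+\frac1{16\pi}\|f_1\|_{\dot W^{2,1}}$.

If $n=2$, Poisson's formula is
\[
f(t,x)=\int_0^{\pi/2}\big[\sin\vartheta\,(zm_{f_0})'+zm_{f_1}\big]_{z=t\sin\vartheta}\,d\vartheta .
\]
Here $(zm_{f_0})'=\int_z^\infty(s-2z)m_{f_0}''(s)\,ds$ and $zm_{f_1}=-\int_z^\infty z\,m_{f_1}'(s)\,ds$. Both weights have modulus at most $s$, so $|f|\le\frac14\big(\|f_0\|_{\dot W^{2,1}}+\|f_1\|_{\dot W^{1,1}}\big)$.

Apply these bounds to $\Theta$ and to $\partial_t\Theta$, whose data are $(\Theta_1,\Delta\Theta_0)$. This gives $|\partial_t^j\Theta|\le\lambda_j/(8\pi)$ for $n=3$ and $|\partial_t^j\Theta|\le\lambda_j/4$ for $n=2$, where $j=0,1$. For $n=2$, the last bound in \eqref{kappa} follows from $W^{1,1}(\R^2)\subset L^2(\R^2)$.
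\end{proof}

\subsection{The conformal map}

Let $M=[0,\pi]\times\Sn$, with points $p=(\tau,y_0,y)$, $y_0^2+|y|^2=1$. Give it the metric $g=d\tau^2-g_{\Sn}$, with connection $\nabla$ and wave operator $\Box_g=\partial_\tau^2-\Delta_{\Sn}$. Put
\[
\rho=y_0+\cos\tau,\qquad\sigma=y_0-\cos\tau .
\]
The Penrose map $(t,x)=(\sin\tau,y)/\rho$ identifies $M_+=M\cap\{\rho>0\}$ with $[0,\infty)\times\R^n$. On $M_+$ we have the classical formulas (see \cite{Chr1,Hor})
\begin{gather}
\tau=\arctan(t+r)+\arctan(t-r),\qquad\rho=\frac2{\langle t+r\rangle\langle t-r\rangle},\label{rho}\\
g=\rho^2\eta,\qquad dV_g=\rho^{n+1}dx\,dt,\qquad\Box(\rho^kf)=\rho^{k+2}(\Box_g+k^2)f.\label{conf}
\end{gather}

\begin{Lemma}\label{fields}
{\rm(i)} Each $\Gamma$ extends to a smooth vector field on $M$. Moreover $\Gamma^a(\rho^kf)=\rho^kP_af$, where $P_a$ is a differential operator of order $|a|$ with smooth coefficients on $M$.

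{\rm(ii)} $|D\log\rho|^2\le2\rho^2\,\partial_\tau t$ on $M_+$.

{\rm(iii)} $Q(\rho^k\alpha,\rho^k\beta)=\rho^nq(\alpha,\beta)$ on $M_+$, where
\[
q(\alpha,\beta)=\rho\,g^{-1}(d\alpha,d\beta)+k\,g^{-1}\big(d\rho,d(\alpha\beta)\big)+k^2\sigma\alpha\beta .
\]
\end{Lemma}

\begin{proof}
(i) The $\eta$-gradient is $\rho^2$ times the $g$-gradient $\nabla$. With $(z^\mu)=(\sin\tau,y)$ we have $x^\mu=z^\mu/\rho$ and $t^2-r^2=\sigma/\rho$. Therefore
\[
\partial^\mu=\rho\nabla z^\mu-z^\mu\nabla\rho,\qquad
x^\mu\partial^\nu-x^\nu\partial^\mu=z^\mu\nabla z^\nu-z^\nu\nabla z^\mu,\qquad
2S=\rho\nabla\sigma-\sigma\nabla\rho,
\]
and these fields are smooth on $M$. So is $(n+1)\Gamma\log\rho=\operatorname{div}_g\Gamma-\operatorname{div}_\eta\Gamma$, because $\operatorname{div}_\eta\Gamma$ is constant. Now iterate $\Gamma(\rho^kf)=\rho^k\big(\Gamma f+k(\Gamma\log\rho)f\big)$.

(ii) By \eqref{rho},
\[
\tfrac12|D\log\rho|^2=\frac{(t+r)^2}{\langle t+r\rangle^4}+\frac{(t-r)^2}{\langle t-r\rangle^4}\le\partial_t\tau=\eta^{-1}(dt,d\tau)=\rho^2\partial_\tau t .
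\]

(iii) Expand $\rho^2g^{-1}\big(d(\rho^k\alpha),d(\rho^k\beta)\big)$, using $2k+1=n$ and
\[
g^{-1}(d\rho,d\rho)=\sin^2\tau-(1-y_0^2)=\rho\sigma .\qedhere
\]
\end{proof}

Let $Z$ denote $\partial_\tau$ or one of the standard rotation fields of $\Sn$. Put $|f|_m=\sum_{|b|\le m}|Z^bf|$, the sum being over all products of at most $m$ such fields. The fields $Z$ span every tangent space, so $|Pf|\le C_P|f|_m$ for each operator $P$ of order $m$ with smooth coefficients on $M$. Since $n\le3$, Sobolev's inequality on a slice $\tau=\mathrm{const}$ gives
\begin{equation}\label{sob}
\sup_{\Sn}|f|_m\le C\big\||f|_{m+2}\big\|_{L^2(\Sn)} .
\end{equation}

\subsection{Energy densities and local existence}

Let $\cA^{\mu\nu}=\cA^{\nu\mu}$ be a tensor whose components are symmetric $2\times2$ matrices. For a covector $\zeta$ and a vector $Y$ with $\zeta(Y)>0$, define a quadratic form in $\R^2$-valued covectors $\xi$ by
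\[
e_{\cA}(\zeta,Y;\xi)=2\,\xi(Y)\cdot\cA^{\mu\nu}\zeta_\mu\xi_\nu-\zeta(Y)\,\xi_\mu\cdot\cA^{\mu\nu}\xi_\nu .
\]
In a frame consisting of $Y$ (index $0$) and a basis of $\ker\zeta$ (indices $i,j$), this is
\begin{equation}\label{frame}
e_{\cA}(\zeta,Y;\xi)=\zeta(Y)\big(\xi_0\cdot\cA^{00}\xi_0-\xi_i\cdot\cA^{ij}\xi_j\big).
\end{equation}

\begin{Lemma}\label{pos}
Let $\cA=\mathrm{diag}(h_1,h_2)$, where $h_1,h_2$ are inverse metrics of signature $(+,-,\dots,-)$. If $\zeta$ and $Y$ are timelike for both metrics and $\zeta(Y)>0$, then $e_{\cA}(\zeta,Y;\cdot)$ is positive definite.
\end{Lemma}

\begin{proof}
In \eqref{frame}, $h_l^{00}>0$ because $\zeta$ is timelike. The matrix $(h_l^{ij})$ is the restriction of $h_l$ to the annihilator of the timelike vector $Y$, so it is negative definite.
\end{proof}

We use the standard local existence theorem in the following form.

\begin{Lemma}\label{local}
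Consider on $M$ a system with smooth coefficients
\begin{equation}\label{cyl}
\cA^{\mu\nu}(p,U,dU)\nabla_\mu\nabla_\nu U+\cB(p,U,dU)=0,
\end{equation}
where $\cA$ has the symmetries above. Let $X$ be a smooth vector field with $X\tau>0$, and let $\mathcal O$ be the open set of $(p,U,dU)$ at which $e_{\cA}(d\tau,X;\cdot)$ is positive definite. Smooth data at $\tau=0$ with values in $\mathcal O$ determine a unique smooth local solution. It continues as long as $(p,U,dU)$ stays in a compact subset of $\mathcal O$ and $|U|_2$ stays bounded.
\end{Lemma}

To see that this is the usual theorem, take $\tau$ as time and choose local space coordinates constant along $X$. By \eqref{frame}, $\cA^{00}$ and the block matrix $(-\cA^{ij})$ are positive definite, so \eqref{cyl} is a first order symmetric hyperbolic system for $(U,dU)$. For such systems see \cite{Kato}, \cite[Chapter 2]{Maj} or \cite[Chapter 16]{Tay}. The solutions in finitely many charts fit together by finite speed of propagation.

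\section{Proof of Theorems \ref{thm3} and \ref{thm2}}

From now on, positive constants $c,C$ depend only on the numbers $\kappa,\Lambda$ in \eqref{kappa}.

\subsection{The system on the cylinder}

Substitute $(\theta,\phi)=\rho^kU$, $U=(\alpha,\beta)$. There is an entire function $F$ with $\sin^2\theta=\theta^2F(\theta^2)$. Hence $\sin^2\theta=\rho^{n-1}\gamma$, where $\gamma=\alpha^2F(\rho^{n-1}\alpha^2)$. By \eqref{L1}, \eqref{conf} and Lemma \ref{fields}(iii), we have $\mathscr L_1\,dx\,dt=I\,dV_g$ with
\begin{equation}\label{I}
I=-\tfrac12\rho^{n-2}\gamma\,q(\beta,\beta)-\tfrac12\rho^{n-1}(1-\rho^{n-1}\gamma)\big(q(\alpha,\alpha)q(\beta,\beta)-q(\alpha,\beta)^2\big).
\end{equation}
Only nonnegative integer powers of $\rho$ occur, so $I$ is a smooth function of $(p,U,dU)$ over all of $M$. This is the only place where the null structure is needed. Note also that $I$ is a quadratic form in $(\beta,d\beta)$, and that its Hessian in $dU$ is divisible by $\rho$.

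Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For a number $\delta>0$ to be chosen in Lemma \ref{hyp}, put
\[
\widetilde{\mathscr L}=\tfrac12g^{\mu\nu}\partial_\mu U\cdot\partial_\nu U-\tfrac12k^2|U|^2+\chi(\rho/\delta)\,I .
\]
From now on \eqref{cyl} denotes the Euler--Lagrange system of $\widetilde{\mathscr L}$. Its coefficient $\cA^{\mu\nu}$ is the Hessian of $\widetilde{\mathscr L}$ in $dU$, symmetrized in $\mu,\nu$, and so has the required symmetries.

On $M_+$, the Euler--Lagrange expression of $\mathscr L$ is $\rho^{k+2}$ times that of $\widetilde{\mathscr L}$. For the quadratic parts this is \eqref{conf}. For the rest it follows by varying $\int\mathscr L_1\,dx\,dt=\int I\,dV_g$, since $n+1-k=k+2$. Thus \eqref{cyl} is equivalent to \eqref{sys} on $M_+$, and the principal coefficient of \eqref{sys} is
\[
\widehat{\cA}=\rho^2\cA .
\]

At $t=0$ we have $\partial_t\rho=0$ and $\partial_t=\rho\,\partial_\tau$. So Cauchy data $(f_0,f_1)$ on $\R^n$ correspond to data $(\rho^{-k}f_0,\rho^{-k-1}f_1)$ on $\Sn$. The ball $|x|\le1$ is the hemisphere $y_0\ge0$. Smooth data supported in this ball therefore give smooth data on $\Sn$ with equivalent Sobolev norms.

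Let $\Psi$ solve $(\Box_g+k^2)\Psi=0$ on $M$ with the data corresponding to $(\Theta_0,\Theta_1)$. Then $\Psi$ is smooth, and $\Theta=\rho^k\Psi$ by \eqref{conf}. The fields $Z$ commute with $\Box_g$, so conservation of energy and \eqref{sob} give, for all $\tau$,
\begin{equation}\label{Psi}
\big\||\Psi|_8\big\|_{L^2(\Sn)}+\sup_{\Sn}|\Psi|_6\le C .
\end{equation}
Because $I$ is quadratic in $(\beta,d\beta)$, the function $U_*=(\Psi,0)$ solves \eqref{cyl} on all of $M$. We write
\[
U=U_*+w,\qquad\text{so that}\qquad(u,v)=\rho^kw\quad\text{on }M_+,
\]
and denote by $\cA_*,\cB_*$ the coefficients evaluated at $U_*$.

\subsection{Hyperbolicity}

\begin{Lemma}\label{hyp}
There are $\delta,c>0$, depending only on $\kappa,\Lambda$, and a smooth vector field $X$ on $M$ with $X\tau>0$ and $\|X\|_{C^1}\le C$, such that wherever $|w|_1\le c$,
\begin{align}
e_{\cA}(d\tau,X;\xi)&\ge c\sum\nolimits_Z|\xi(Z)|^2&&\text{on }M,\label{pos1}\\
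e_{\widehat{\cA}}(dt,\partial_t;\xi)&\ge c\sum\nolimits_{\mu=0}^n|\xi(\partial/\partial x^\mu)|^2&&\text{on }M_+.\label{pos2}
\end{align}
\end{Lemma}

\begin{proof}
First let $w=0$. As $I$ is quadratic in $(\beta,d\beta)$, we have $\cA_*=\mathrm{diag}(g^{-1},H)$, where $H$ is a smooth function of $(p,\Psi,d\Psi)$. Set $X=H(d\tau,\cdot)$.

Where $\rho\le0$ we have $|H-g^{-1}|\le C\chi(\rho/\delta)|\rho|\le C\delta$, with $C$ independent of $\delta$. Hence $|X-\partial_\tau|\le C\delta$ there. Fix $\delta$ so small that Lemma \ref{pos} applies to $(d\tau,X)$ in this region.

On $M_+$, differentiating $\mathscr L$ twice in $D\phi$ gives
\begin{equation}\label{H}
\rho^2H^{\mu\nu}=\cos^2\Theta\,\big(b\,\eta^{\mu\nu}+\partial^\mu\Theta\,\partial^\nu\Theta\big),\qquad b=1-Q(\Theta,\Theta).
\end{equation}
By \eqref{kappa}, $\cos^2\Theta>0$ and $b\ge1-\kappa^2>0$. Multiplying out shows that the inverse of the tensor in parentheses is $b^{-1}\bar\eta$, where
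\[
\bar\eta=\eta-d\Theta\otimes d\Theta .
\]
The form $\bar\eta$ is positive on $\partial_t$, because $|\partial_t\Theta|<1$, and negative definite on $\ker dt$. So $H$ is Lorentzian and $\partial_t$ is timelike for $H$. By \eqref{H}, every covector timelike for $\eta$ is timelike for $H$; this applies to $dt$ and $d\tau$. Thus $X\tau=H(d\tau,d\tau)>0$, and $X$ is timelike for $H$. Since $\eta\ge\bar\eta$, it is timelike for $\eta$ too. Lemma \ref{pos} now applies to both $(d\tau,X)$ and $(dt,\partial_t)$.

It remains to make the bounds uniform. The argument was pointwise. It applies to every value of $(p,\Psi,d\Psi)$ allowed by \eqref{Psi} and, when $\rho(p)>0$, by the first two bounds in \eqref{kappa}. These values form a compact set determined by $\kappa,\Lambda$, so \eqref{pos1} holds for small $|w|_1$ by continuity. Likewise, the Cartesian components of $\widehat{\cA}$ are smooth functions of $(\theta,D\theta,D\phi)$ alone. Lemma \ref{fields}(i) gives $|D\Theta|\le C$ and $|(u,v)|+|D(u,v)|\le C|w|_1$, so compactness gives \eqref{pos2}. The bound on $X$ follows from \eqref{Psi}.
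\end{proof}

\subsection{Energy estimates}

Let $U$ be a smooth solution of \eqref{cyl} on some interval of $\tau$, and put
\[
N(\tau)=\big\||w|_7\big\|_{L^2(\{\tau\}\times\Sn)} .
\]
Below, $P$ is one of the operators $Z^b$ or $P_a$, of order $m\le6$.

\begin{Lemma}\label{comm}
Let $l=\min(m+1,4)$. Wherever $|w|_l\le1$,
\[
|\cA^{\mu\nu}\nabla_\mu\nabla_\nu Pw|\le C\big(|w|_{m+1}+|\Psi|_{m+2}|w|_l\big).
\]
\end{Lemma}

\begin{proof}
Subtracting the equations for $U$ and $U_*$ gives
\[
\cA^{\mu\nu}\nabla_\mu\nabla_\nu w=(\cA_*-\cA)^{\mu\nu}\nabla_\mu\nabla_\nu U_*+\cB_*-\cB .
\]
The differences $\cA_*-\cA$ and $\cB_*-\cB$ are linear in $(w,dw)$, with coefficients smooth in $(p,\Psi,d\Psi,w,dw)$. Apply $P$ and use the product and chain rules. Then $\cA^{\mu\nu}\nabla_\mu\nabla_\nu Pw$ is a finite sum of terms, each a bounded function times a product of derivatives of $\Psi$ of order $\le m+2$ and of $w$ of order $\le m+1$. Each product has at least one factor from $w$, possibly of order zero.

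The orders of any two factors add up to at most $m+3\le9$. So at most one factor has order greater than $4$, and all the others are bounded. If there is such a factor and it comes from $\Psi$, the term is at most $C|\Psi|_{m+2}|w|_l$. Otherwise it is at most $C|w|_{m+1}$.
\end{proof}

For $V=Pw$ and $Y\in\{X,\partial_t\}$, define the current
\[
J^\mu=2\,YV\cdot\cA^{\mu\nu}\nabla_\nu V-Y^\mu\,\nabla_\lambda V\cdot\cA^{\lambda\nu}\nabla_\nu V+|V|^2(\partial_\tau)^\mu .
\]
Its component along a covector $\zeta$ is
\begin{equation}\label{flux}
\zeta(J)=e_{\cA}(\zeta,Y;dV)+\zeta(\partial_\tau)|V|^2 .
\end{equation}
Suppose $|w|_4\le1$. Then $\cA$ and $Y$ are bounded in $C^1$; for $Y=\partial_t$ this is Lemma \ref{fields}(i). By the symmetries of $\cA$, the terms of $\operatorname{div}_gJ$ containing $Y^\lambda\nabla_\lambda\nabla_\mu V$ cancel, which leaves
\[
\operatorname{div}_gJ=2\,YV\cdot\cA^{\mu\nu}\nabla_\mu\nabla_\nu V+O(|V|_1^2).
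\]
Lemma \ref{comm}, \eqref{Psi} and \eqref{sob} now give the estimate on which the rest of the proof is based:
\begin{equation}\label{div}
\int_{\{\tau\}\times\Sn}|\operatorname{div}_gJ|\le C\int_{\{\tau\}\times\Sn}\big(|w|_7^2+|\Psi|_8^2|w|_4^2\big)\le CN(\tau)^2 .
\end{equation}

\begin{Lemma}\label{exist}
There is $\varepsilon_0=\varepsilon_0(\kappa,\Lambda)>0$ such that, for $\varepsilon\le\varepsilon_0$, the solution of \eqref{cyl} with the data corresponding to \eqref{data} exists on all of $M$ and satisfies $N(\tau)\le C\varepsilon$.
\end{Lemma}

\begin{proof}
We first bound $N(0)$. Let $|w|_j'$ be the part of the sum $|w|_j$ in which $\partial_\tau$ occurs at most once. At $\tau=0$, \eqref{small} and Sobolev's inequality give $\||w|_7'\|_{L^2}+\sup|w|_4'\le C\varepsilon$. By \eqref{pos1} and \eqref{frame}, the matrix $\cA(d\tau,d\tau)$ has a bounded inverse. So Lemma \ref{comm} with $P=Z^b$ bounds $\partial_\tau^2Z^bw$ in terms of derivatives of lower order, or of the same order with fewer factors $\partial_\tau$. Induction on the order and on the number of these factors gives, by \eqref{Psi},
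\[
|w|_j\le C|w|_j'\quad(j\le6),\qquad|w|_7\le C\big(|w|_7'+|\Psi|_7|w|_4'\big)\qquad\text{at }\tau=0 .
\]
At each step the hypothesis $|w|_l\le1$ is supplied by the previous one. Hence $N(0)\le C\varepsilon$.

By \eqref{sob} there is $c_0>0$ such that $N\le c_0$ implies $|w|_4\le\min(1,c)$, with $c$ as in Lemma \ref{hyp}. Lemma \ref{local} provides a local solution. Suppose that $N\le c_0$ on $[0,\tau_1]$. Take $Y=X$ and $P=Z^b$, and sum over $|b|\le6$. By \eqref{flux} and \eqref{pos1}, the sum of the densities $d\tau(J)$ is comparable to $|w|_7^2$. The divergence theorem and \eqref{div} give
\[
N(\tau)^2\le CN(0)^2+C\int_0^\tau N(s)^2\,ds,\qquad0\le\tau\le\tau_1 .
\]
Since $\tau_1\le\pi$, Gronwall's inequality yields $N\le C\varepsilon$ on $[0,\tau_1]$. Choose $\varepsilon_0$ with $C\varepsilon_0\le c_0/2$. By continuity and Lemma \ref{local}, the solution and this bound extend up to $\tau=\pi$.
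\end{proof}

\subsection{Conclusion of the proof}

\emph{Existence and decay.} By Lemma \ref{exist}, $(u,v)=\rho^kw$ gives a smooth solution of \eqref{sys}, \eqref{data} for all $t\ge0$. For $|a|\le5$, \eqref{rho}, Lemma \ref{fields}(i) and \eqref{sob} show that
\[
\langle t+r\rangle^k\langle t-r\rangle^k|\Gamma^a(u,v)|=2^k|P_aw|\le C|w|_5\le C\varepsilon .
\]
Thus $\cX_5(u(t))+\cX_5(v(t))\le C\varepsilon$.

\medskip
\emph{The energy bound.} By \eqref{sys}, $\Phi=(\theta,\phi)$ satisfies $\Box\Phi=O(|\Phi|+|D\Phi|)$ on compact sets. By finite speed of propagation, $\Phi$ vanishes for $r\ge t+1$. The same holds for $\Theta$, and hence for $w$.

Let $|a|\le6$, and take $Y=\partial_t$ and $V=P_aw$ in the current $J$. By \eqref{flux}, \eqref{pos2} and Lemma \ref{fields}(ii),
\begin{align*}
\rho^{n+1}dt(J)&=\rho^{2k}\Big(e_{\widehat{\cA}}(dt,\partial_t;dV)+\rho^2(\partial_\tau t)|V|^2\Big)\\
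&\ge c\rho^{2k}\big(|DV|^2+|D\log\rho|^2|V|^2\big)\ \ge\ c\,|D(\rho^kV)|^2=c\,|D\Gamma^a(u,v)|^2 .
\end{align*}
In Cartesian coordinates, $\partial_\mu(\rho^{n+1}J^\mu)\,dx\,dt=\operatorname{div}_gJ\,dV_g$. Integrate this over $[0,t]\times\R^n$, where $J$ has compact support. The flux through $t=0$ is at most $CN(0)^2$. By \eqref{div} and Lemma \ref{exist},
\[
c\,\|D\Gamma^a(u,v)(t)\|_{L^2(\R^n)}^2\le CN(0)^2+\int_M|\operatorname{div}_gJ|\,dV_g\le C\varepsilon^2 .
\]
Summing over $|a|\le6$ gives $E_7^{1/2}(u(t))+E_7^{1/2}(v(t))\le C\varepsilon$ for all $t\ge0$.

\medskip
\emph{Uniqueness.} Let $z$ be the difference between $\Phi$ and another classical solution with the same data. On compact sets, $\widehat{\cA}^{\mu\nu}\partial_\mu\partial_\nu z=O(|z|+|Dz|)$, with $\widehat{\cA}$ evaluated at $\Phi$. These coefficients are smooth and bounded, and they satisfy \eqref{pos2}. So, for a large fixed $K$, the flux of the $\partial_t$-energy through the side of each cone $|x|\le R-Kt$ has the favorable sign. Gronwall's inequality gives $z=0$ in the cone, and $R$ is arbitrary. This proves Theorems \ref{thm3} and \ref{thm2}.\qed

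\end{document}
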